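# A linear recurrence for tempered characters and a short proof of Ducloux's character formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducloux expressed the tempered characters of a disconnected real reductive group, near every elliptic element, by Fourier transforms of coadjoint orbits. He deduced this from Bouaziz's formula for regular infinitesimal character by developing translation functors for disconnected groups. We give a shorter deduction. The character is the initial term of a sequence whose later terms are limits of characters treated by Bouaziz. A Koszul complex shows that this sequence satisfies an explicit linear recurrence. The orbit side satisfies the same recurrence, so the initial terms agree.

## 1. Introduction

**Known results.** Rossmann proved Kirillov's formula near the identity for tempered representations, with regular infinitesimal character in [R1] and with singular infinitesimal character in [R2]. Duflo, Heckman and Vergne [DHV] gave a formula for discrete series near any elliptic element. For disconnected groups, Duflo [Du1] constructed the tempered representations with regular infinitesimal character, and Bouaziz [B] computed their characters. See [KM] for a recent account of the discrete series case.

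Ducloux removed the regularity assumption in [D, Theorem 10.2], the main result of that paper. His is the only proof I know. It reduces the formula to Bouaziz's in three stages.

1. It passes to a Levi subgroup, using pointwise formulas for induced characters and induced orbits [D, §§10–11].
2. It adapts Zuckerman's translation functor to disconnected groups and computes its effect on the local expansions of characters [D, §12].
3. It shows, by a spectral sequence, that translation respects Duflo's normalization of intertwining operators [D, §13].

**What is new.** We prove the full theorem with none of these stages. They are replaced by one identity of generalized functions on the group:

$$\sum_{n=0}^N a_n\Theta_n=0,\qquad\text{where}\quad \sum_{n=0}^N a_n(g)z^n=\det\big(z-\Lambda^r\operatorname{Ad}g\big)$$

for a suitable $r$. Here $\Theta_0$ is the character we want, and $\Theta_1,\Theta_2,\dots$ are limits of characters with regular parameter. The orbit side is a sum of geometric sequences in $n$ whose ratios are eigenvalues of $\Lambda^r\operatorname{Ad}g$, so it satisfies the same identity. Since $a_0$ never vanishes, the formula for $\Theta_0$ follows.

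For example, take $SL(2,\mathbb R)$ and let $\Theta_n$ be the holomorphic discrete series character of parameter $2n$, with limit $\Theta_0$. The identity reads $\Theta_0=(\operatorname{tr}\operatorname{Ad})(\Theta_1-\Theta_2)+\Theta_3$.

**What is used.** The substantial inputs are all inputs of [D] as well: Bouaziz's regular case, theorems of Harish-Chandra and Rossmann on orbits of connected groups, and basic facts on cohomological induction and the metaplectic group. Each is stated below. No result of [D] is assumed. The classification of the tempered dual [D, Theorem 9.6] is a separate theorem, neither used nor reproved here.

Reaching singular parameters by tensoring with finite-dimensional representations is the idea of coherent continuation, due to Schmid and Zuckerman (see [Z]). The Koszul complex we use is the classical one relating powers of a line bundle on projective space. Lemma 1 and the regrouping of sums in §5 follow ideas of [D].

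Section 2 sets up the statement. The proof is in §§3–4, and §5 converts the result into the two forms given in [D].

## 2. The statement

Let $G$ be a real Lie group having a homomorphism, with finite central kernel and open image, to the real points of a linear algebraic group. Assume that $\mathfrak g$ is reductive and that its centre consists of semisimple elements.

Stabilizers are written $G(\cdot)$ and $\mathfrak g(\cdot)$, and a subscript $0$ on a group denotes its identity component. We split a Cartan subalgebra as $\mathfrak h=\mathfrak t\oplus\mathfrak a$ into elliptic and hyperbolic parts. We identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant form that is positive definite on each $i\mathfrak t\oplus\mathfrak a$. For $f\in\mathfrak g^*$ put $B_f=f([\cdot,\cdot])$.

### 2.1. Parameters

A *pair* $\tilde\lambda=(\lambda,\mathcal F)$, on a Cartan subalgebra $\mathfrak h$, consists of a form $\lambda=\mu+\nu\in\mathfrak t^*\oplus\mathfrak a^*$ and a chamber $\mathcal F$ for the imaginary roots of $(\mathfrak g(\lambda),\mathfrak h)$. Call it *proper* if the simple roots of $\mathcal F$ are noncompact. The proper pairs form the set $\widetilde{\mathfrak g^*}_{reg}$ of [D].

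Let $\rho_{\mathcal F}\in i\mathfrak t^*$ be the half sum of the positive roots of $\mathcal F$, and put $\mathfrak l=\mathfrak g(\lambda)(i\rho_{\mathcal F})$. This algebra has no imaginary roots, so $\mathfrak a$ is maximal split in it, with centralizer $\mathfrak h$. Let $\mathrm{Ch}(\tilde\lambda)$ be the set of chambers of $(\mathfrak l,\mathfrak a)$.

Fix a proper pair $\tilde\lambda$ and a chamber $\mathcal C\in\mathrm{Ch}(\tilde\lambda)$. Put $J=G(\tilde\lambda)$, and let $H$ be the stabilizer of $\mathcal C$ in $J$. Let $\mathfrak w\subset\mathfrak l_{\mathbb C}$ be the sum of the root spaces positive on $\mathcal C$, and $\rho_{\mathcal C}\in\mathfrak a^*$ the half sum of its roots.

Choose $t_0>0$ so small that any element of $W(\mathfrak g_{\mathbb C},\mathfrak h_{\mathbb C})$ or $W(G,\mathfrak h)$ that fixes $\nu+t\rho_{\mathcal C}$ for some $0<t\le t_0$ also fixes $\nu$. For such $t$ put

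$$\mathfrak m=\mathfrak g(\nu+t\rho_{\mathcal C})=\mathfrak g(\nu)(\rho_{\mathcal C}).$$

Let $\mathfrak u\subset\mathfrak g$ be the nilpotent algebra whose roots are those positive on $\nu+t\rho_{\mathcal C}$. It does not depend on $t$.

For a root $\alpha$ of $\mathfrak m$, the vector $(\langle i\mu,\alpha\rangle,\langle\rho_{\mathcal F},\alpha\rangle)$ is nonzero, because no root of $\mathfrak l$ is orthogonal to $\rho_{\mathcal C}$. Let $\mathfrak n\subset\mathfrak m_{\mathbb C}$ be the sum of the root spaces for which this vector is lexicographically positive. Let $\rho\in i\mathfrak t^*$ be the half sum of the roots of $\mathfrak n$. Put

$$\mathfrak b=\mathfrak h_{\mathbb C}\oplus\mathfrak n,\qquad \lambda_{s,t}=\lambda-2is\rho+t\rho_{\mathcal C},\qquad \lambda_+=\lambda_{1,t_0}.$$

**Lemma 1.**

(a) For $s>0$ and $0<t\le t_0$, the form $\lambda_{s,t}$ is regular, with stabilizer $H$.

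(b) $J\cap G_0$ is transitive on $\mathrm{Ch}(\tilde\lambda)$, and $H\cap G_0$ is the centralizer of $\mathfrak h$ in $G_0$.

(c) If $x\in H$ is elliptic, then $\mathfrak h(x)$ is a Cartan subalgebra of $\mathfrak g(x)$. The forms $\rho_{\mathcal F}$ and $\rho$ lie in the same open chamber $\mathcal F[x]$ for the imaginary roots of $(\mathfrak g(x)(\lambda),\mathfrak h(x))$.

*Proof.* (a) For a root $\alpha$ outside $\mathfrak m$, the number $\langle\lambda_{s,t},\alpha\rangle$ has nonzero real part. For a root of $\mathfrak n$ we have $\langle i\lambda_{s,t},\alpha\rangle=\langle i\mu+2s\rho,\alpha\rangle>0$. So $\lambda_{s,t}$ is regular, and clearly $H$ fixes it.

Conversely, let $g$ fix $\lambda_{s,t}$. Then $g$ normalizes $\mathfrak h$ and fixes $\nu+t\rho_{\mathcal C}$, hence $\nu$ and $\rho_{\mathcal C}$. It preserves $\mathfrak n$, hence fixes $\rho$ and $\mu$. The positive roots of $\mathcal F$ are the imaginary roots of $\mathfrak g(\lambda)$ in $\mathfrak n$, so $g\in J$. Since $g$ fixes $\rho_{\mathcal C}\in\mathcal C$, it lies in $H$.

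(b) The Weyl group of $(\mathfrak l,\mathfrak a)$ is transitive on chambers. Its representatives in the connected group with Lie algebra $\mathfrak l$ normalize $\mathfrak h$ and fix $\lambda$ and $\rho_{\mathcal F}$, so they lie in $J\cap G_0$. In a connected group, the stabilizer of a regular element of $\mathfrak h^*$ is the centralizer of $\mathfrak h$. Now apply (a).

(c) The abelian algebra $\mathfrak h(x)$ is the centralizer in $\mathfrak g(x)$ of the semisimple element $\lambda_+$, so it is a Cartan subalgebra. An imaginary root as in (c) is the restriction of a root $\alpha$ of $\mathfrak g(\lambda)$, and the two have the same inner product with every $x$-fixed form. Hence $\alpha\perp\rho_{\mathcal C}$, and $\alpha$ is a root of $\mathfrak m$ orthogonal to $\mu$. So $\langle\rho_{\mathcal F},\alpha\rangle$ and $\langle\rho,\alpha\rangle$ are nonzero and have the same sign. ∎

Put $\tilde\lambda[x]=(\lambda,\mathcal F[x])$. This is a pair for $\mathfrak g(x)$, not always proper, and it does not depend on $\mathcal C$. Thus $\tilde\lambda'[e]$ is defined whenever an elliptic element $e$ fixes a pair $\tilde\lambda'$ and some chamber in $\mathrm{Ch}(\tilde\lambda')$. We then say that $\tilde\lambda'[e]$ *exists*.

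### 2.2. Signs

Let $(V,B)$ be a real symplectic space. Let $DL(V)$ be the connected double cover of $SL(V)$, or $\{\pm1\}$ if $V=0$. The preimage of $Sp(V)$ in it is $Mp(V)$. A representation of a double cover is *genuine* if the nontrivial element of the kernel acts by $-1$.

An elliptic element $\hat x\in DL(V)$ over $x$ orients $(1-x)V$ as follows [DV]. Write $\hat x=\exp Z$, where $Z$ is a direct sum of infinitesimal rotations of oriented planes, with angles $\theta_j$. Take the product orientation of the planes with $\theta_j\notin2\pi\mathbb Z$, and multiply it by

$$\prod_{\theta_j\notin2\pi\mathbb Z}\operatorname{sgn}\sin(\theta_j/2)\prod_{\theta_j\in2\pi\mathbb Z}\cos(\theta_j/2).$$

For elliptic $\hat x\in Mp(V)$, let $\varepsilon_B(\hat x)=\pm1$ be the ratio of this orientation to the symplectic one. If $V=0$, put $\varepsilon_B(\hat x)=\hat x$. Also put

$$d(x)=\tfrac12\dim(1-x)V,\qquad D(x)=\det(1-x)|_{(1-x)V}>0.$$

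Let $\mathcal L\subset V_{\mathbb C}$ be a Lagrangian. Duflo [Du1, Ch. I] defines a genuine character $\eta_{\mathcal L}$ of its stabilizer in $Mp(V)$, with square $\det_{\mathcal L}$. (It is usually written $\rho_{\mathcal L}$.) For elliptic $x$ stabilizing $\mathcal L$, let $q_{\mathcal L}(x)$ be the number of negative squares of $iB(v,\bar v)$ on $(1-x)\mathcal L$. Put

$$\psi_{\mathcal L}(x)=(-1)^{q_{\mathcal L}(x)}\,D(x)^{1/2}\big/\det(1-x)|_{(1-x)\mathcal L}.$$

This number has modulus one. The function $\Phi=D^{-1/2}\psi_{\mathcal L}\eta_{\mathcal L}$ does not depend on the $x$-stable Lagrangian $\mathcal L$ [DHV, p. 102]. It follows (compare [Ve]) that

$$\psi_{\mathcal L}(x)\,\eta_{\mathcal L}(\hat x)=i^{-d(x)}\varepsilon_B(\hat x).\tag{1}$$

Indeed, put $\hat x$ in a maximal torus of $Mp(V)$, so that $Z$ rotates symplectic planes $(P_j,Q_j)$. Take $\mathcal L$ spanned by the $P_j+iQ_j$. Then $q_{\mathcal L}=0$, and $Z$ has eigenvalues $-i\theta_j$ on $\mathcal L$. The $j$-th plane contributes to $\Phi$ the factor $1/(2i\sin(\theta_j/2))$, or $\cos(\theta_j/2)$ if $\theta_j\in2\pi\mathbb Z$. This gives (1).

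Two observations handle all later sign comparisons.

**(S1)** If $B$ moves continuously through $x$-invariant symplectic forms for which $\mathcal L$ is Lagrangian, then $\varepsilon_B(\hat x)$, $\psi_{\mathcal L}(x)$ and $\eta_{\mathcal L}(\hat x)$ are constant. This is clear for $\varepsilon_B$. The Hermitian form on $(1-x)\mathcal L$ has the fixed radical $(1-x)(\mathcal L\cap\bar{\mathcal L})$, so its signature is constant. Finally (1) gives the claim for $\eta_{\mathcal L}$.

**(S2)** Suppose $V=V'\oplus V''$ is an $x$-stable orthogonal sum and $\mathcal L=\mathcal L'\oplus\mathcal L''$ with $\mathcal L''$ real. Then $\psi_{\mathcal L}=\psi_{\mathcal L'}$. Indeed, the Hermitian form vanishes on $\mathcal L''$, and $1-x$ has positive determinant on $(1-x)\mathcal L''$.

### 2.3. The representations

Let $\tilde H$ be the pullback of $DL(\mathfrak g/\mathfrak h)$ to $H$. Fix a genuine irreducible unitary representation $\tau_+$ of $\tilde H$ whose differential is the scalar $i\lambda$. We do not need the assumption, made in [D], that $\tau_+$ is "final". Using $B_{\lambda_+}$, put

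$$\sigma=\tau_+\otimes\frac{\eta_{\mathcal L}}{|\eta_{\mathcal L}|},\qquad \mathcal L=\mathfrak n\oplus\mathfrak u_{\mathbb C}.$$

This is a finite-dimensional irreducible unitary representation of $H$, with differential $i\lambda+\rho$.

Let $M_0$ and $U$ be the connected groups with Lie algebras $\mathfrak m$ and $\mathfrak u$, and put $M=HM_0$. (This is $M'$ in [D].) Choose a Cartan decomposition $G=K\exp\mathfrak p$ whose involution preserves $\mathfrak h$. Put $K_M=K\cap M$ and $K_H=K\cap H$, so that $H=K_H\exp\mathfrak a$. Since $\exp\mathfrak t$ is a maximal torus of $K\cap M_0$, Lemma 1(b) gives $H\cap M_0=H_0$. Thus $K_H$ and $K_M$ have the same group of components.

Let $I$ be the right adjoint of restriction from $(\mathfrak m_{\mathbb C},K_M)$-modules to $(\mathfrak b,K_H)$-modules, and let $I^j$ be its derived functors. Representations of $H$ are viewed as $(\mathfrak b,K_H)$-modules with $\mathfrak n$ acting by zero. In the notation of [KV], $\mathcal R^j(Z)=I^j(Z\otimes\Lambda^{\rm top}\mathfrak n)$.

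The functors $I^j$ commute with restriction to identity components. For a finite-dimensional representation $E$ of $M$ they also satisfy

$$I^j(E\otimes W)\cong E\otimes I^j(W).\tag{2}$$

Both facts are formal. For $j=0$, compare left adjoints. For $j>0$, note that both operations are exact and have exact left adjoints, so they preserve injectives.

Put $q=\dim(\mathfrak n\cap\mathfrak k_{\mathbb C})$. Let $\sigma'$ be any finite-dimensional unitary representation of $H$ with scalar differential $\Lambda+\rho$, where $\langle\Lambda,\alpha\rangle\ge0$ for the roots of $\mathfrak n$. We quote three facts.

**(K1)** $I^j(\sigma')=0$ for $j\ne q$ [KV, Theorems 5.35 and 5.99].

**(K2)** For $X$ of finite length with infinitesimal character $\Lambda$, there is a canonical isomorphism [KV, Proposition 8.11]

$$\operatorname{Hom}_{\mathfrak m,K_M}(X,I^q(\sigma'))\cong\operatorname{Hom}_{\mathfrak h,K_H}(H_q(\mathfrak n,X),\sigma').$$

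**(K3)** For the connected group $M_0$, the module $I^q(\mathbb C_{i\lambda+\rho})$ is irreducible. It is the Harish-Chandra module of the unitary representation $\pi^0$ parabolically induced from the limit of discrete series attached to $\tilde\lambda$ [KV, Theorem 11.225 and Corollary 8.28].

It suffices to know (K1) and (K2) for $M_0$. The first passes to $M$ by restriction. The second, being canonical, passes to $M$ by taking $K_H$-invariants.

By (K2), (K3) and Schur's lemma, the largest quotient of $H_q(\mathfrak n,\pi^0)$ on which $\mathfrak h$ acts by $i\lambda+\rho$ is a line. (Smooth vectors and $K$-finite vectors give the same homology [Du1, Lemma 4, p. 165].) By transport of structure, $H$ preserves the class of $\pi^0$. So for $h\in H$ there is a unique operator $A(h)$ such that

- $A(h)\pi^0(m)A(h)^{-1}=\pi^0(hmh^{-1})$ for all $m\in M_0$, and
- $\operatorname{Ad}h\otimes A(h)$ acts trivially on that line.

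By uniqueness $A$ is multiplicative, and $\sigma(h)\otimes A(h)=1\otimes\pi^0(h)$ for $h\in H_0$. Therefore

$$\pi(hm)=\sigma(h)\otimes A(h)\pi^0(m)\qquad(h\in H,\ m\in M_0)$$

defines a unitary representation of $M$. It is irreducible because $\sigma$ and $\pi^0$ are. Define

$$T=\operatorname{Ind}_{MU}^G(\pi\otimes1).$$

For regular $\lambda$ this is Duflo's representation [Du1, Ch. III]. In general it is the representation $T^G_{\tilde\lambda,\mathcal C,\tau_+}$ of [D].

To check the normalization, note that [D] writes $\sigma\otimes A$ as $\tau_{M'}\otimes\eta_{\mathfrak n}A$, with $\tau_{M'}$ defined by $\delta^{\mathfrak m/\mathfrak h}\tau_{M'}=\delta^{\mathfrak g/\mathfrak h}\tau_+$. Duflo's function $\delta$ depends only on the elliptic part of its argument. On elliptic elements it equals $\eta_{\mathcal P}$, for any stable Lagrangian $\mathcal P$ on which $iB(v,\bar v)\ge0$ [Du2, p. 109]. Choose such a $\mathcal P$ for $\mathfrak m/\mathfrak h$. Then (1) and (S2) give

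$$\eta_{\mathfrak n\oplus\mathfrak u_{\mathbb C}}/\eta_{\mathcal P\oplus\mathfrak u_{\mathbb C}}=\psi_{\mathcal P}/\psi_{\mathfrak n}=\eta_{\mathfrak n}/\eta_{\mathcal P}.$$

Hence $\eta_{\mathfrak n}\tau_{M'}=\sigma$, as required.

### 2.4. Orbit measures and descent

Fix an elliptic element $e\in G$, and put $\mathfrak s=\mathfrak g(e)$ and $S=G(e)_0$. The groups $G(e)$ and $S$ again satisfy our standing hypothesis.

Let $\kappa=(\lambda',\mathcal F')$ be a pair for $\mathfrak s$, on a Cartan subalgebra $\mathfrak c$. Let $\Gamma_\kappa$ be the cone of $f\in\mathfrak c^*$ such that $\langle if,\alpha\rangle>0$ for the positive roots $\alpha$ of $\mathcal F'$.

If $\kappa$ is proper, let $\beta_{S\kappa}$ be the sum of the Liouville measures of the distinct orbits $S(\lambda'+\zeta)$. Here $\zeta$ runs over the regular nilpotent elements of $\mathfrak s(\lambda')^*$ in the closure of $S(\lambda')\Gamma_\kappa$. If $\kappa$ is not proper, put $\beta_{S\kappa}=0$. Let $\beta_{G(e)\kappa}$ be the sum of these measures over the $S$-orbits in $G(e)\kappa$. Fourier transforms are $\hat\beta(X)=\int\exp(if(X))\,d\beta(f)$.

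Let $\theta_e$ be the least $\theta\in(0,2\pi]$ such that $\exp(i\theta)$ is an eigenvalue of $\operatorname{Ad}e$. Let $\mathcal V_e$ be the set of $X\in\mathfrak s$ such that $|\operatorname{Im}z|<\theta_e$ for every eigenvalue $z$ of $\operatorname{ad}_{\mathfrak g}X$. For an invariant generalized function $\Theta$ on $G$, define on $\mathcal V_e$

$$\Theta_e(X)=\left(\det{}_{\mathfrak s}\frac{\sinh(\operatorname{ad}X/2)}{\operatorname{ad}X/2}\cdot\frac{\det_{\mathfrak g/\mathfrak s}(1-\operatorname{Ad}(e\exp X))}{\det_{\mathfrak g/\mathfrak s}(1-\operatorname{Ad}e)}\right)^{1/2}\Theta(e\exp X).$$

The restriction is defined by pulling back along the submersion $G\times\mathcal V_e\to G$, $(g,X)\mapsto g\,e\exp(X)\,g^{-1}$. It is therefore weakly continuous, and it commutes with multiplication by smooth class functions.

Let $\mathfrak j$ be the centralizer in $\mathfrak g$ of a Cartan subalgebra of $\mathfrak s$. Let $d_e$ and $D_e$ be $d(e)$ and $D(e)$ computed on $\mathfrak g/\mathfrak j$. They do not depend on the choice, since Cartan subalgebras of $\mathfrak s_{\mathbb C}$ are conjugate.

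### 2.5. The theorem

Put $\mathcal Y=G\lambda_+\cap\mathfrak s^*$. For $f=g\lambda_+\in\mathcal Y$, the element $x=g^{-1}eg$ lies in $H$. Choose a lift $\hat x\in\tilde H$ and put

$$\kappa(f)=(g\tilde\lambda)[e],\qquad w(f)=\varepsilon_{B_{\lambda_+}}(\hat x)\operatorname{tr}\tau_+(\hat x).$$

These do not depend on $g$ or $\hat x$, and $w$ is $G(e)$-invariant. We may take $\mathfrak j=g\mathfrak h$, so $d(x)=d_e$ and $D(x)=D_e$ on $\mathfrak g/\mathfrak h$. The set $S\backslash\mathcal Y$ is finite, because $\mathfrak s$ has finitely many conjugacy classes of Cartan subalgebras and $G\lambda_+$ meets each Cartan subalgebra in a finite set.

One form of the theorem uses a second parameter $\tau$. Let $\mathfrak v$ be the sum of the root spaces for which $(\langle\nu,\alpha\rangle,\langle i\mu,\alpha\rangle,\langle\rho_{\mathcal F},\alpha\rangle)$ is lexicographically positive. Then $\mathfrak v\cap\mathfrak g(\nu)_{\mathbb C}$ is the nilradical of a parabolic subalgebra of $\mathfrak g(\nu)_{\mathbb C}$ with Levi factor $\mathfrak l_{\mathbb C}$. The half sum $\rho_{\rm can}\in i\mathfrak t^*$ of its roots is therefore positive on those roots and orthogonal to the roots of $\mathfrak l$. So

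$$\lambda_{\rm can}=\lambda-2i\rho_{\rm can}$$

has centralizer $\mathfrak l$, and it is fixed by $J$. Let $\tilde J$ be the pullback of $DL(\mathfrak g/\mathfrak l)$ to $J$. Define a representation $\tau$ of $\tilde J$ by

$$\frac{\eta_{\mathfrak v}}{|\eta_{\mathfrak v}|}\,\tau=\operatorname{Ind}_H^J\left(\frac{\eta_{\mathfrak v\oplus\mathfrak w}}{|\eta_{\mathfrak v\oplus\mathfrak w}|}\,\tau_+\right).\tag{3}$$

The left side uses $(\mathfrak g/\mathfrak l,B_{\lambda_{\rm can}})$, and the right side uses $(\mathfrak g/\mathfrak h,B_{\lambda_+})$. If $e$ fixes $\tilde\lambda'=g\tilde\lambda$, lift $x=g^{-1}eg$ to $\check x\in\tilde J$ and put

$$w'(\tilde\lambda')=i^{-\frac12\dim(1-x)(\mathfrak g/\mathfrak l)}\,\varepsilon_{B_{\lambda_{\rm can}}}(\check x)\operatorname{tr}\tau(\check x).$$

**Theorem** ([D, Theorem 10.2]). *For every elliptic $e\in G$, the following identities of generalized functions hold on $\mathcal V_e$:*

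$$(\operatorname{tr}T)_e=i^{-d_e}D_e^{-1/2}\sum_{f\in S\backslash\mathcal Y}w(f)\,\hat\beta_{S\kappa(f)},\tag{A}$$

$$(\operatorname{tr}T)_e=i^{-d_e}D_e^{-1/2}\sum_{\kappa}\frac1{|\mathrm{Ch}(\kappa)|}\Big(\sum_{f\in\mathcal Y,\ \kappa(f)=\kappa}w(f)\Big)\hat\beta_{G(e)\kappa},\tag{B}$$

$$(\operatorname{tr}T)_e=D_e^{-1/2}\sum_{\kappa}\frac1{|\mathrm{Ch}(\kappa)|}\Big(\sum_{\tilde\lambda'\in G\tilde\lambda,\ \tilde\lambda'[e]=\kappa}w'(\tilde\lambda')\Big)\hat\beta_{G(e)\kappa}.\tag{C}$$

*Here $\kappa$ runs over the proper pairs for $\mathfrak s$ modulo $G(e)$. The inner sums are finite, and only finitely many are nonzero. If $e$ fixes $\tilde\lambda'$ but $\tilde\lambda'[e]$ does not exist, then $w'(\tilde\lambda')=0$. For $e=1$ we have*

$$(\operatorname{tr}T)_1=\dim\tau_+\cdot\hat\beta_{G\tilde\lambda}.$$

## 3. The recurrence for characters

**Lemma 2.** The Harish-Chandra module of $\pi$ is $I^q(\sigma)$.

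*Proof.* By construction, $\sigma$ is a quotient of $H_q(\mathfrak n,\pi)$. So (K2) gives a nonzero map $\pi\to I^q(\sigma)$. It is injective because $\pi$ is irreducible. It is surjective because both modules have length $\dim\sigma$ over $M_0$. ∎

Put $r=\dim\mathfrak n$, and let $\xi$ be the character of $H$ on the line $\Lambda^r\mathfrak n$. Its differential is $2\rho$, so it is unitary. Since $M$ fixes $\rho_{\mathcal C}$, the formula

$$\chi_t(k\exp Y)=\exp(it\rho_{\mathcal C}(Y))\qquad(k\in K_M,\ Y\in\mathfrak m\cap\mathfrak p)$$

defines a unitary character of $M$. It is trivial on elliptic elements.

Let $n\ge1$ and $0<t\le t_0$. The representation $\tau_+\xi^n\chi_t$ has the regular differential $i\lambda_{n,t}$. Apply §2.3 to this parameter. By Lemma 1(a) and its proof, the objects $H,M,U,\mathfrak n$ are unchanged. By (S1), $\sigma$ is replaced by $\sigma\xi^n\chi_t$. By Lemma 2 and (2), the resulting representation of $M$ is $\pi_n\otimes\chi_t$, where $\pi_n$ is irreducible and unitary with Harish-Chandra module $I^q(\sigma\xi^n)$.

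Put $\pi_0=\pi$. For $n\ge0$ and $0\le t\le t_0$ define

$$\Theta_{n,t}=\operatorname{tr}\operatorname{Ind}_{MU}^G(\pi_n\otimes\chi_t\otimes1).$$

Thus $\Theta_{0,0}=\operatorname{tr}T$. For $n\ge1$ and $t>0$, $\Theta_{n,t}$ is the character of Duflo's representation with parameter $(\lambda_{n,t},\tau_+\xi^n\chi_t)$.

Let $E=\Lambda^r\mathfrak g_{\mathbb C}$, a representation of the whole group $G$, and let $N=\dim E$. Define class functions $a_n$ by

$$\det(z-g\mid E)=\sum_{n=0}^Na_n(g)z^n,\qquad\text{so that}\quad a_{N-k}=(-1)^k\operatorname{tr}\Lambda^kE.$$

**Proposition 3.** Each $\Theta_{n,t}$ is weakly continuous in $t$, and

$$\sum_{n=0}^Na_n\,\Theta_{n,0}=0\quad\text{on }G.\tag{4}$$

*Proof.* The line $\Lambda^r\mathfrak n\subset E$ is a $(\mathfrak b,K_H)$-submodule isomorphic to $\xi$. Exterior multiplication by this line gives an exact Koszul complex of $(\mathfrak b,K_H)$-modules

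$$0\to W_0\to W_1\to\dots\to W_N\to0,\qquad W_k=\Lambda^kE\otimes\sigma\xi^{N-k}.$$

By (2) and (K1), we have $I^j(W_k)=0$ for $j\ne q$, and $I^q(W_k)=\Lambda^kE\otimes\pi_{N-k}$.

Split the complex into short exact sequences $0\to Z_k\to W_k\to Z_{k+1}\to0$, with $Z_0=Z_{N+1}=0$. The long exact sequences give $I^j(Z_k)=0$ for $j>q$ by increasing induction on $k$, and for $j<q$ by decreasing induction. Hence $I^q$ carries the complex to an exact sequence of Harish-Chandra modules

$$0\to\pi_N\to E\otimes\pi_{N-1}\to\dots\to\Lambda^NE\otimes\pi_0\to0.$$

Characters are additive in such sequences, also for disconnected $M$. Indeed, a character is the sum of the analytic functions $m\mapsto\operatorname{tr}(p_\gamma mp_\gamma)$, where $p_\gamma$ runs over the projections onto $K_M$-types. Their Taylor coefficients at points of $K_M$ are computed in the Harish-Chandra module and are additive, and $K_M$ meets every component of $M$. Therefore

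$$\sum_{n=0}^Na_n|_M\cdot\operatorname{tr}\pi_n=0.\tag{5}$$

For $\varphi\in C_c^\infty(G)$ and suitable Haar measures, the usual integral formula for an induced character reads

$$\Theta_{n,t}(\varphi)=\operatorname{tr}\pi_n(\chi_t\varphi^U),\qquad \varphi^U(m)=|\det{}_{\mathfrak u}\operatorname{Ad}m|^{1/2}\int_K\int_U\varphi(kmuk^{-1})\,du\,dk.$$

See [Kn, §X.3]. The proof integrates a kernel on $K\times K$ over the diagonal, and it applies here because $G=KMU$.

This formula shows the continuity in $t$. Moreover, $E$ has an $MU$-stable filtration on whose quotients $U$ acts trivially. So $a_n(kmuk^{-1})=a_n(m)$, and $(a_n\varphi)^U=a_n\varphi^U$. Evaluating (5) on $\varphi^U$ gives (4). ∎

## 4. Proof of (A)

We quote three results.

**Bouaziz** [B, Theorem 5.5.3]. Let $f_0\in\mathfrak g^*$ be regular semisimple. The character $\Theta$ of Duflo's representation with parameter $(f_0,\tau_0)$ satisfies, on $\mathcal V_e$,

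$$\Theta_e=\sum_{gf_0\in S\backslash(Gf_0\cap\mathfrak s^*)}\Phi(\hat x)\operatorname{tr}\tau_0(\hat x)\,\hat\beta_{Sgf_0}.$$

Here $\hat x$ lifts $g^{-1}eg$, the function $\Phi$ refers to $B_{f_0}$, and $\beta_{Sgf_0}$ is Liouville measure.

**Harish-Chandra** [Va, Part I: Proposition 15, p. 66; Theorem 4, p. 108; Theorem 7, p. 111]. Let $\mathfrak c$ be a Cartan subalgebra of $\mathfrak s$, and let $f$ range over one connected component of the regular set of $\mathfrak c^*$. Then $\hat\beta_{Sf}$ is a function. It is bounded, uniformly in $f$, by a multiple of the locally integrable function $|\mathcal D|^{-1/2}$, where $\mathcal D$ is the Weyl discriminant of $\mathfrak s$. For regular semisimple $X\in\mathfrak s$,

$$\hat\beta_{Sf}(X)=\sum_Yc(X,Y)\exp(if(Y)).$$

The sum runs over the finitely many $Y\in\mathfrak c_{\mathbb C}$ conjugate to $X$ under $\operatorname{Int}(\mathfrak s_{\mathbb C})$, and the coefficients do not depend on $f$.

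**Rossmann** [R3, pp. 216–217]. Let $\kappa=(\lambda',\mathcal F')$ be any pair for $\mathfrak s$. As $f\to\lambda'$ through regular elements of $\Gamma_\kappa$, we have $\beta_{Sf}(\varphi)\to\beta_{S\kappa}(\varphi)$ for all $\varphi\in C_c^\infty(\mathfrak s^*)$.

**Step 1: the orbit side as a family.** Choose representatives $f_j=g_j\lambda_+$ of $S\backslash\mathcal Y$, and put $x_j=g_j^{-1}eg_j$. By Lemma 1, the forms $g_j\lambda_{s,t}$ with $s>0$ and $0<t\le t_0$ make up a connected set of regular forms on the Cartan subalgebra $g_j\mathfrak h(x_j)$ of $\mathfrak s$. So for regular semisimple $X$, the value $\hat\beta_{Sg_j\lambda_{s,t}}(X)$ equals

$$b_j(s,t;X)=\sum_Yc_j(X,Y)\exp(i\lambda_{s,t}(Y)).$$

Here $Y$ runs over the elements of $\mathfrak h(x_j)_{\mathbb C}$ such that $g_jY$ is conjugate to $X$ under $\operatorname{Int}(\mathfrak s_{\mathbb C})$.

Use this formula to define $b_j$ also when $s=0$ or $t=0$. The function $|\mathcal D|^{-1/2}$ is homogeneous and locally integrable, hence integrable against Schwartz functions. By dominated convergence, $b_j(s,t;\cdot)$ is a tempered distribution depending continuously on $(s,t)\in[0,\infty)\times[0,t_0]$.

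By Lemma 1(c), $g_j\lambda_{s,t}$ lies in $\Gamma_{\kappa(f_j)}$ for $s>0$. Let $(s,t)\to(0,0)$ with $s,t>0$. Rossmann's theorem identifies the inverse Fourier transform of the limit, and gives

$$b_j(0,0;\cdot)=\hat\beta_{S\kappa(f_j)}.$$

Define

$$\Psi_{n,t}(X)=i^{-d_e}D_e^{-1/2}\sum_jw(f_j)\,\xi(x_j)^n\,b_j(n,t;X).$$

Then (A) is the assertion that $(\Theta_{0,0})_e=\Psi_{0,0}$.

**Step 2: the two sides agree for $n\ge1$.** Let $n\ge1$ and $0<t\le t_0$. By Lemma 1(a), both $\mathcal Y$ and $G\lambda_{n,t}\cap\mathfrak s^*$ are identified with the fixed points of $e$ on $G/H$. So the forms $g_j\lambda_{n,t}$ represent the orbits in Bouaziz's formula for $\Theta_{n,t}$. By (1) and (S1), the coefficient of the $j$-th orbit is

$$i^{-d_e}D_e^{-1/2}\,w(f_j)\,\xi(x_j)^n.$$

Hence $(\Theta_{n,t})_e=\Psi_{n,t}$. Both sides are continuous in $t$, so

$$(\Theta_{n,0})_e=\Psi_{n,0}\qquad(n\ge1).\tag{6}$$

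**Step 3: the orbit side satisfies the recurrence.** Fix a regular semisimple $X\in\mathfrak s$. Since $i\lambda_{n,0}=i\lambda+2n\rho$, the sequence $(\Psi_{n,0}(X))_{n\ge0}$ is a linear combination of geometric sequences $z^n$, with

$$z=\xi(x_j)\exp(2\rho(Y)).$$

Every element of $\operatorname{Int}(\mathfrak s_{\mathbb C})$ extends to an automorphism of $\mathfrak g_{\mathbb C}$ commuting with $\operatorname{Ad}e$. So $\operatorname{Ad}(e\exp X)$ is conjugate in $GL(\mathfrak g_{\mathbb C})$ to $\operatorname{Ad}(x_j)\exp(\operatorname{ad}Y)$. The latter acts on the line $\Lambda^r\mathfrak n\subset E$ by $z$. Thus $z$ is an eigenvalue of $e\exp X$ on $E$, and

$$\sum_{n=0}^Na_n(e\exp X)\,\Psi_{n,0}(X)=0.\tag{7}$$

The $\Psi_{n,0}$ are locally integrable functions, so (7) holds as an identity of generalized functions.

**Step 4: conclusion.** Apply descent to (4), subtract (7), and use (6). What remains is

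$$a_0(e\exp X)\,\big((\Theta_{0,0})_e-\Psi_{0,0}\big)(X)=0.$$

The smooth function $a_0=(-1)^N\det_E$ never vanishes. This proves (A). ∎

## 5. The other forms of the formula

**Proof of (B).** Suppose $\kappa=\kappa(f)$ is proper, with Cartan subalgebra $\mathfrak c$. Since $f$ is regular, its stabilizer in $S$ is the centralizer of $\mathfrak c$. By Lemma 1(b) applied to $S$, this centralizer has index $|\mathrm{Ch}(\kappa)|$ in $S(\kappa)$.

So each $S$-orbit in $\mathcal Y$ lying over $S\kappa$ meets the fibre over $\kappa$ in exactly $|\mathrm{Ch}(\kappa)|$ points. This proves the finiteness assertions for (B), and turns (A) into (B) with $S$ in place of $G(e)$. The coefficient of $\hat\beta_{S\kappa}$ depends only on $G(e)\kappa$, so collecting terms gives (B).

**The case $e=1$.** Here $w=\dim\tau_+$ and $\kappa(g\lambda_+)=g\tilde\lambda$. By Lemma 1(b), $G_0\backslash G/H=G_0\backslash G/J$. So (A) reads $(\operatorname{tr}T)_1=\dim\tau_+\cdot\hat\beta_{G\tilde\lambda}$.

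**Proof of (C).** We first show that for elliptic $y\in H$,

$$\psi_{\mathfrak v\oplus\mathfrak w}(y)=\psi_{\mathfrak v}(y),\tag{8}$$

where the left side refers to $(\mathfrak g/\mathfrak h,B_{\lambda_+})$ and the right side to $(\mathfrak g/\mathfrak l,B_{\lambda_{\rm can}})$.

Identify $\mathfrak g/\mathfrak l$ with $\mathfrak l^\perp$. Since $\mathfrak w$ is real, (S2) shows that the left side is $\psi_{\mathfrak v}(y)$ computed for $B_{\lambda_+}$ on $\mathfrak l^\perp$. By (S1), it suffices to check that $B_f$ is nondegenerate on $\mathfrak l^\perp$ for every $f$ on the segment from $\lambda_{\rm can}$ to $\lambda_+$. That is, we need $\langle f,\alpha\rangle\ne0$ for each root $\alpha$ of $\mathfrak v$.

This holds at $\lambda_{\rm can}$. Elsewhere on the segment, the real part of $\langle f,\alpha\rangle$ is $\langle\nu+t\rho_{\mathcal C},\alpha\rangle$ with $0<t\le t_0$. It vanishes only if $\alpha$ is a root of $\mathfrak v\cap\mathfrak m_{\mathbb C}=\mathfrak n$. In that case $\langle if,\alpha\rangle$ is positive at both ends of the segment, hence throughout. This proves (8).

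Now let $e$ fix $\tilde\lambda'=g\tilde\lambda$, and put $x=g^{-1}eg$. Take the trace of (3) at $x$, using the formula for a representation induced from a subgroup of finite index. Multiply by $\psi_{\mathfrak v}(x)$, which is invariant under conjugation by $J$. By (1) and (8), the result is

$$w'(\tilde\lambda')=i^{-d_e}\sum_{\substack{u\in J/H\\ u^{-1}xu\in H}}w(gu\lambda_+).$$

By Lemma 1(b), the index set corresponds to the $e$-stable chambers in $\mathrm{Ch}(\tilde\lambda')$. It is therefore empty when $\tilde\lambda'[e]$ does not exist. The forms $gu\lambda_+$ in the sum are exactly the points of $\mathcal Y$ lying over $\tilde\lambda'$ under the map $G/H\to G/J$.

Summing over the $\tilde\lambda'$ with $\tilde\lambda'[e]=\kappa$ shows that the inner sum of (C) is finite and equals $i^{-d_e}$ times the inner sum of (B). This proves (C) and completes the proof of the theorem. ∎

The descents $\Theta_e$ determine $\Theta$ [B, Lemma 8.1.1]. So (C) also shows that the character of $T$, and hence its class, depends only on $(\tilde\lambda,\tau)$. This justifies the notation $T^G_{\tilde\lambda,\tau}$ in the statement of [D].
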